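# A short proof of the Dold–Kan correspondence for rooted trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Li proved a uniform Dold–Kan correspondence for categories of rooted trees. We deduce it, over any commutative ring, from one splitting lemma, proved by cancelling terms in pairs. The argument also gives bases of all Hom-spaces between standard modules and identifies the target of the correspondence with a product of categories of cochain complexes. A separate short argument proves Li's decomposition criterion without its projectivity hypothesis.

## 1. Statements

### 1.1 Standard modules

Let $k$ be a commutative ring. We use the variant in [Li1] of Berger and Moerdijk's definition [BM]. A *generalized Reedy category* is a skeletal category $\mathcal C$ with a degree function $d:\operatorname{Ob}\mathcal C\to\mathbb N$ and subcategories $\mathcal C^+,\mathcal C^-$, both containing all automorphism groups $G_x$, such that:

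- noninvertible morphisms of $\mathcal C^+$ raise degree, and those of $\mathcal C^-$ lower it;
- every morphism factors as $f^+f^-$ with $f^\pm\in\mathcal C^\pm$, uniquely up to an automorphism of the middle object;
- Hom-sets are finite, and there are finitely many objects of each degree.

We pass to skeleta without comment.

A *module* is a functor $\mathcal C\to k\text{-Mod}$. Let $P_x=k\mathcal C(x,-)$, and let $I_x\subseteq P_x$ be generated by the noninvertible morphisms in $\mathcal C^-(x,-)$. The *standard module* is $\Delta_x=P_x/I_x$. Thus $\Delta_x(y)$ has basis $\mathcal C^+(x,y)$, and all other morphisms $x\to y$ are zero in it. By Yoneda's lemma,

$$\operatorname{Hom}(\Delta_x,M)=N_xM:=\{m\in M(x): em=0\text{ for all noninvertible }e\in\mathcal C^-(x,-)\}.\tag{1}$$

Let $\mathcal E$ be the $k$-linear category with the same objects and with

$$\mathcal E(x,y)=\operatorname{Hom}(\Delta_y,\Delta_x)=N_y\Delta_x .$$

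Then $N=(N_x)_x$ is a functor from $\mathcal C\text{-Mod}$ to the category $\mathcal E\text{-Mod}$ of $k$-linear functors $\mathcal E\to k\text{-Mod}$. Since $\Delta_x$ vanishes in degrees below $d(x)$, we have $\mathcal E(x,x)=kG_x$.

### 1.2 Trees

A *tree* is a finite poset with a least element, the *root*, in which the elements below any vertex form a chain. Write $p(v)$ for the parent of a non-root vertex $v$. An *embedding* is a map that preserves and reflects order. It need not preserve roots or edges.

The edge from $p(v)$ to $v$ is *admissible* if $p(v)$ is the root or $v$ is its only child. Contracting this edge of $A$ gives the subposet $A\setminus v$. The contraction

$$\pi_v:A\to A\setminus v$$

sends $v$ to $p(v)$ and fixes all other vertices. Let $\iota_v:A\setminus v\to A$ be the inclusion.

Fix a class of trees and a subclass of *minimal* ones. Without loss of generality, both are closed under isomorphism. The category $\mathcal D$ has these trees as objects. Its morphisms are generated by all embeddings between objects and by the contractions of admissible edges of non-minimal objects. A vertex of $A$ is *flexible* if some embedding $B\to A$ in $\mathcal D$ misses it. Li's conditions are as follows.

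- **(C0)** If $B$ is minimal and $A$ is not, then any embedding $B\to A$ followed by the contraction of an admissible edge is an embedding.
- **(C1)** Every embedding in $\mathcal D$ into a minimal object is surjective. Contracting an admissible edge of a non-minimal object gives an object of $\mathcal D$.
- **(C2)** Any two flexible vertices of a non-minimal object are joined by a path of admissible edges.

We always assume (C0) and (C1). They hold for the category $\mathcal T$ of all trees, with the one-point trees minimal.

For non-minimal $A$, let $V(A)$ be the set of upper endpoints of admissible edges. For minimal $A$, put $V(A)=\varnothing$. The generating contractions out of $A$ are then the $\pi_v$ with $v\in V(A)$.

A *fibre* is a nonempty set of the form $\{\text{embeddings }f:B\to A\mid \pi_vf=\alpha\}$, where $v\in V(A)$ and $\alpha:B\to A\setminus v$ is an embedding. The *fibre graph* $\Gamma_{B,A}$ has as vertices the embeddings that lie in some fibre. Distinct members of a fibre are adjacent.

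The main theorem of [Li1] is the following (Theorem 1.5 there, in the full form given in its §5.3). Part 1 also contains its Theorem 1.4.

**Theorem A (Li).**

1. The category $\mathcal D$ is generalized Reedy, with degree $|A|$, with $\mathcal D^+$ the embeddings, and with $\mathcal D^-$ generated by contractions and isomorphisms. Its standard modules are projective generators, and $N:\mathcal D\text{-Mod}\to\mathcal E\text{-Mod}$ is an equivalence.
2. One has $\mathcal E(A,A)\cong kG_A$. Under (C2), $\mathcal E(B,A)\ne0$ implies $|A|=|B|$ or $|A|=|B|+1$.
3. Under (C2), if $|A|=|B|+1$, then $\mathcal E(B,A)$ is free. Its rank is the number of components of $\Gamma_{B,A}$ containing no singleton fibre.

### 1.3 Previous work

For chains, Theorem A is the cosimplicial form of the theorem of Dold [D] and Kan [K]. The only proof of the general case known to me is Li's. After establishing the Reedy factorization, it has four stages.

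1. Projectivity is derived from commutation and braid-type relations among the idempotents $\iota_v\pi_v$.
2. Generation is derived from the standard filtrations of Di, Li and Liang [DLL].
3. Part 2 is proved by mutating embeddings, with an induction on the distance between missed vertices.
4. Part 3 is proved by identifying the components of $\Gamma_{B,A}$ with components of an auxiliary mutation graph, which is a forest.

The sequel [Li2] gives a general criterion for projectivity and proves generation without filtrations. Its applications concern the simplex category, spans, pointed sets and finite geometries. It writes the simplicial projector as an alternating sum over a Boolean cube, and observes that explicit idempotents can help to compute Hom-spaces.

General frameworks for theorems of Dold–Kan type are due to Lack and Street [LS] and Walde [W], among others. We use no theorem from them.

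### 1.4 What is new

We replace stages 1, 3 and 4 by one splitting, Lemma 2, modelled on the classical splitting into normalized and degenerate parts. The projector is Li's idempotent, expanded as a sum over subsets. In that form it visibly satisfies both $\pi_v\Psi=0$ and $\Psi\iota_v=0$.

The second identity, which is not used in [Li1], gives the main saving. It turns $\mathcal E(B,A)$ from the solution space of a linear system into a free module modulo part of its basis. No relations among idempotents, filtrations, mutations or mutation graphs are needed. The only outside result used is Morita theory, which Li also uses.

The proof gives more than Theorem A. Call an embedding $f:B\to A$ *essential* if $f(B)\supseteq V(A)$. Let $B^+$ be $B$ with a new root adjoined below it, and let $B^{+n}$ be the $n$-fold iterate.

**Theorem B.**

1. Without assuming (C2), every $\mathcal E(B,A)$ is free, with a basis indexed by the essential embeddings $B\to A$.
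2. Under (C2), $\mathcal D\text{-Mod}\simeq\prod_T\mathrm{Ch}_T$. Here $T$ runs over the isomorphism classes of trees whose root does not have exactly one child. The category $\mathrm{Ch}_T$ consists of the cochain complexes of $k\operatorname{Aut}(T)$-modules concentrated in the degrees $\{n\ge0:T^{+n}\in\mathcal D\}$.

Section 2 contains the whole proof of Theorems A and B(1). Section 3 proves B(2). Section 4 covers the two remaining headline theorems of [Li1] and removes a hypothesis from one of them.

## 2. Proof of the main theorem

The first lemma is Li's factorization, proved by a condensed form of the exchange argument in [Li1].

**Lemma 1.** *Every morphism of $\mathcal D$ is a possibly empty composite of contractions, followed by an embedding.*

*Proof.* By induction on the number of generators, it suffices to treat the restriction of a contraction $\pi_v$, $v\in V(A)$, to a subposet $B\subseteq A$ belonging to $\mathcal D$. Put $u=p(v)$. Admissibility says that $u$ is the least vertex, or that every vertex $>u$ is $\ge v$.

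If $v\notin B$, the restriction is an inclusion.

If $u,v\in B$, they form an edge of $B$, which is admissible by the description just given. By (C0), $B$ is not minimal. The restriction is the contraction $B\to B\setminus v$ followed by an inclusion.

If $v\in B$ and $u\notin B$, the restriction replaces $v$ by $u$. For $w\in B\setminus v$ we have $w<v\iff w<u$. We also have $w>v\iff w>u$. This is clear if $v$ is the only child of $u$. Otherwise $u$ is the root of $A$, so $v$ is the root of $B$ and both inequalities hold. Hence the restriction is an embedding. ∎

The middle object of this factorization is isomorphic to the image with its induced order. So the factorization is unique up to isomorphism, and $\mathcal D$ is generalized Reedy. Moreover, injective morphisms are embeddings, and every non-injective morphism begins with some $\pi_v$. Thus (1) becomes

$$N_AM=\{m\in M(A):\pi_vm=0\text{ for all }v\in V(A)\}.\tag{2}$$

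Put $L_AM=\sum_{v\in V(A)}\iota_vM(A\setminus v)$.

**Lemma 2.** *For every $\mathcal D$-module $M$, we have $M(A)=N_AM\oplus L_AM$.*

*Proof.* For $S\subseteq V(A)$, let $p_S:A\to A$ send each vertex of $S$ to its parent and fix the others. It is the composite of the maps $\iota_v\pi_v$, $v\in S$, applied in order of nondecreasing distance from the root. Hence it is a morphism of $\mathcal D$. Set

$$\Psi_A=\sum_{S\subseteq V(A)}(-1)^{|S|}p_S .$$

If $v\in V(A)\setminus S$, then $p_S$ and $p_{S\cup\{v\}}$ differ only at $v$, where their values are $v$ and $p(v)$. They therefore agree after postcomposition with $\pi_v$, and also after precomposition with $\iota_v$. Cancelling in pairs gives

$$\pi_v\Psi_A=0,\qquad \Psi_A\iota_v=0 .$$

So $\Psi_A$ maps $M(A)$ into $N_AM$ and kills $L_AM$.

For $S\neq\varnothing$, the composite $p_S$ begins with some $\pi_v$ and ends with some $\iota_w$. So $1-\Psi_A$ kills $N_AM$ and maps $M(A)$ into $L_AM$. Thus $\Psi_A$ and $1-\Psi_A$ are the projections of the asserted decomposition. ∎

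We use Freyd's form of the Morita theorem [M, §3]:

> Let $(Q_x)$ be a set of finitely generated projective $\mathcal C$-modules such that every nonzero module receives a nonzero map from some $Q_x$. Then $M\mapsto(\operatorname{Hom}(Q_x,M))_x$ is an equivalence from $\mathcal C\text{-Mod}$ to the category of contravariant $k$-linear functors from the full subcategory on the $Q_x$ to $k\text{-Mod}$.

**Lemma 3.** *If the standard modules of a generalized Reedy category $\mathcal C$ are projective, then they generate, and $N:\mathcal C\text{-Mod}\to\mathcal E\text{-Mod}$ is an equivalence.*

*Proof.* Each $\Delta_x$ is cyclic. If $M\ne0$, choose $x$ of least degree with $M(x)\ne0$. Then $\operatorname{Hom}(\Delta_x,M)=M(x)\neq0$ by (1). Apply the Morita theorem. ∎

**Proof of A(1).** By Lemma 2, $N_A=\operatorname{Hom}(\Delta_A,-)$ is a direct summand of the exact functor $M\mapsto M(A)$. So $\Delta_A$ is projective, and Lemma 3 applies. ∎

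**Proof of B(1).** The module $\Delta_B(A)$ is free on the embeddings $B\to A$. Its submodule $L_A\Delta_B$ is spanned by those that miss a vertex of $V(A)$. By Lemma 2,

$$\mathcal E(B,A)=N_A\Delta_B\cong\Delta_B(A)/L_A\Delta_B .$$

Hence the elements $\Psi_Af$, with $f$ essential, form a basis of $\mathcal E(B,A)$. ∎

**Proof of A(2).** The first assertion was noted in §1.1. By B(1), the second follows from this claim:

$$\text{Under (C2), an essential embedding can miss only the root.}\tag{3}$$

Suppose that an essential embedding into $A$ misses a non-root vertex $w$. Then $w$ is flexible, $w\notin V(A)$, and $A$ is non-minimal by (C1). Let $c\le w$ be a child of the root. Then $c\in V(A)$, so $c\ne w$. Also $c$ is flexible, since $\iota_c$ misses it. By (C2), the last edge of the unique path from $c$ to $w$ is admissible. This says that $w\in V(A)$, a contradiction. ∎

**Proof of A(3).** By B(1), $\mathcal E(B,A)$ is free of rank independent of $k$. So we may compute the rank over $k=\mathbb F_2$.

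Every embedding $f:B\to A$ is a vertex of $\Gamma_{B,A}$. Indeed, if $f$ misses some $v\in V(A)$, then $\pi_vf$ is injective. Otherwise $f$ misses the root by (3), and $\pi_cf$ is injective for a child $c$ of the root.

A fibre has at most two elements. For if $\pi_vf=\alpha$, then $f$ is determined except at the vertex, if any, that $\alpha$ sends to $p(v)$, and there it has two possible values.

By (2), $\sum_f a_ff$ lies in $\mathcal E(B,A)$ exactly when the coefficients sum to zero on every fibre. Over $\mathbb F_2$, this says that $a$ is constant on each component of $\Gamma_{B,A}$ and zero on each component containing a singleton fibre. The dimension is therefore the number of remaining components. ∎

This completes the proof of Theorem A.

## 3. The explicit form of the correspondence

**Proof of B(2).** Let $j:B\to B^+$ be the inclusion, and identify $G_{B^+}$ with $G_B$. By B(1) and (3), the only nonzero morphism spaces of $\mathcal E$ between non-isomorphic objects are the $\mathcal E(B,B^+)$ with $B,B^+\in\mathcal D$.

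The essential embeddings $B\to B^+$ are the $jg$ with $g\in G_B$. So $\mathcal E(B,B^+)$ has basis $(\partial g)_{g\in G_B}$, where $\partial=\Psi_{B^+}j$. Automorphisms commute with $j$, and they commute with $\Psi_{B^+}$ because $gp_Sg^{-1}=p_{gS}$. Hence $g\partial=\partial g$. Two consecutive maps $\partial$ compose to zero by A(2).

Every tree is isomorphic to $T^{+n}$ for a unique $n\geq 0$ and a unique $T$ as in the statement: delete the root for as long as it has exactly one child. An $\mathcal E$-module therefore consists, for each $T$, of $k\operatorname{Aut}(T)$-modules placed at those $T^{+n}$ that lie in $\mathcal D$, together with an equivariant differential. Now apply A(1). ∎

**Examples.**

1. For the chain $B^+=\{0<\dots<n\}$, the map $p_Sj$ is injective exactly when $S=\{1,\dots,i\}$ for some $0\le i\le n$. It is then the coface $d^i$. So $\partial=\sum_i(-1)^id^i$, as in the classical theorem.

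2. Li's type-$D$ category has objects $T^{+n}$, $n\ge0$, where $T$ is a root with two leaves. Its modules are equivalent to nonnegatively graded cochain complexes of $kC_2$-modules.

3. The proofs of A(1) and B(1) are unchanged if only root-preserving embeddings are allowed, since $\pi_v$ and $\iota_v$ preserve roots. In a *spider*, a tree that branches only at its root, every edge is admissible. Essential root-preserving embeddings of spiders are therefore isomorphisms. This gives Li's equivalence between modules over the spider category and $\prod_A kG_A\text{-Mod}$.

## 4. The two results on arbitrary Reedy categories

Let $\mathcal C$ be any generalized Reedy category.

### 4.1 The Hom formula

Theorem 1.1 of [Li1] is (1) written in coordinates. We recall the argument for completeness and claim nothing new for it.

A noninvertible morphism of $\mathcal C^-$ is *unfactorizable* if it is not a composite of two noninvertible morphisms of $\mathcal C^-$. By induction on the drop in degree, every noninvertible morphism of $\mathcal C^-$ begins with an unfactorizable one. To test whether $\sum a_ff\in\Delta_x(y)$ lies in $N_y\Delta_x$, it therefore suffices to apply the unfactorizable $h:y\to z$, one from each $G_z$-orbit.

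The coefficient of $\alpha\in\mathcal C^+(x,z)$ in $h\sum a_ff$ is $\sum_{hf=\alpha}a_f$. Hence $\operatorname{Hom}(\Delta_y,\Delta_x)=\ker M_{x,y}^{\mathsf T}$, where the columns of $M_{x,y}$ are the indicator vectors of the nonempty sets $\{f\in\mathcal C^+(x,y):hf=\alpha\}$.

### 4.2 The decomposition criterion

Theorem 1.2 of [Li1] is the following statement, under the extra hypothesis that every $k\mathcal C^-(y,x)$ is a projective $kG_x$-module. Its proof there uses standard filtrations and Ext groups. We use a dual basis instead. The pairing involved is a scalar form of the one in the non-degeneracy criterion of [DLL], which also has projectivity hypotheses.

**Theorem C.** *Let $k$ be a field. Then $N:\mathcal C\text{-Mod}\to\prod_xkG_x\text{-Mod}$ is an equivalence if and only if*

- **(a)** *$\operatorname{Hom}(\Delta_y,\Delta_x)=0$ for all $x\ne y$, and*
- **(b)** *$|\mathcal C^+(x,y)|=|\mathcal C^-(y,x)|$ for all $x,y$.*

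*Proof.* If a morphism factors through $z$, then the middle object of its Reedy factorization has degree at most $d(z)$. To see this, write $gf=g^+(g^-f)$ and factor $g^-f$. Consequently, a morphism into $x$ lies outside $\mathcal C^-$ exactly when it factors through an object of degree less than $d(x)$. Likewise, $I_y$ is spanned by the morphisms out of $y$ that factor through an object of degree less than $d(y)$.

*Necessity.* Suppose that $N$ is an equivalence. Then $N\Delta_x$ represents the functor $(W_y)_y\mapsto W_x$. So it is $kG_x$ at $x$ and zero elsewhere, which gives (a).

Let $\nabla_x(y)$ be the space of functions $\phi:\mathcal C(y,x)\to k$ supported on $\mathcal C^-(y,x)$. By the first paragraph, $(f\phi)(h)=\phi(hf)$ makes $\nabla_x$ a module. The identity $\phi(e)=(e\phi)(1_x)$ shows that $N_y\nabla_x=0$ for $y\ne x$. Since $\nabla_x$ vanishes in degrees below $d(x)$, we have $N_x\nabla_x=k^{G_x}\cong kG_x$. Thus $N\nabla_x\cong N\Delta_x$, and so $\nabla_x\cong\Delta_x$. Comparing dimensions at $y$ gives (b).

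*Sufficiency.* By (a) and Lemma 3, it suffices to prove that each $\Delta_y$ is projective. For $e\in\mathcal C^-(y,x)$ and $u\in k\mathcal C^+(x,y)$, let $\langle e,u\rangle$ be the coefficient of $1_x$ in $eu$.

If $u\neq0$, choose $e\in\mathcal C^-(y,z)$ with $eu\ne0$ in $\Delta_x(z)$ and with $d(z)$ least. Then $eu\in N_z\Delta_x$, so $z=x$ by (a). Hence $\langle ge,u\rangle\ne0$ for some $g\in G_x$. By (b), the pairing is therefore perfect.

Let $(e^*)$ be the basis of $k\mathcal C^+(x,y)$ dual to $\mathcal C^-(y,x)$. Since $\langle e,e^*\rangle=1$, each $e$ has a section. So $G_x$ acts freely on $\mathcal C^-(y,x)$. Put

$$t_x=\sum_e e^*e\in k\mathcal C(y,y),$$

with one term for each orbit. For $e'\in\mathcal C^-(y,x)$, the coefficient of $g\in G_x$ in $e'e^*$ is $\langle g^{-1}e',e^*\rangle$. This is $1$ if $e'=ge$ and $0$ otherwise. Hence $e'(1-t_x)$ is a combination of morphisms factoring through objects of degree less than $d(x)$. By the first paragraph, the same holds for $f(1-t_x)$ for every $f:y\to x$.

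List the objects of degree less than $d(y)$ as $x_1,\dots,x_n$, in order of nondecreasing degree. Let $J_i\subseteq P_y$ be spanned by the morphisms factoring through one of $x_1,\dots,x_i$. Then $J_0=0$ and $J_n=I_y$, and we have just shown that $J_i(1-t_{x_i})\subseteq J_{i-1}$. Therefore

$$\Phi=(1-t_{x_n})\cdots(1-t_{x_1})$$

satisfies $I_y\Phi=0$ and $\Phi\equiv1_y\pmod{I_y}$. Right multiplication by $\Phi$ thus induces a section of $P_y\to\Delta_y$, so $\Delta_y$ is projective. ∎
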